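# One loop identity suffices: a short proof of the automata characterisation of game logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hansen, Kupke, Marti and Venema proved that Parikh's game logic is effectively equivalent, over monotone neighbourhood models, to a class of alternating parity automata called game logic graphs. We give a short, self-contained proof. Stopping the acceptance game at the first vertex of priority at least $n$ makes every vertex denote a monotone map. These maps satisfy one loop identity. Read from left to right, it translates graphs into terms. Read from right to left, it translates terms into graphs.

## 1. Previous work and what is new

The theorem proved here is the main result of Hansen, Kupke, Marti and Venema [1, §5]. Theirs is the only proof of it that I know. It has three parts.

1. An evaluation game for formulas is proved adequate, by two inductions that construct strategies with the help of auxiliary fixpoint games.
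2. Formulas are translated into graphs. The graph conditions are checked constructor by constructor, and semantic correctness is left to the reader.
3. Graphs are translated into terms by removing the highest priority. Each step builds two new graphs and rechecks the graph conditions for both. It also introduces a fresh atomic game, a fresh letter and two modified models, and transfers a positional strategy among four games.

There are related results for other formalisms. Carreiro [2, Theorem 3.3.10] identified game logic with a syntactic fragment of the $\mu$-calculus, and Abou El Wafa and Platzer [3, Theorem 5.8] added a further equivalent calculus. Kupke, Marti and Venema [4] study graph representations of arbitrary $\mu$-calculus formulas. To derive the theorem by that route, one would still have to prove a translation between automata and formulas correct, and show that it matches the graph class with the fragment.

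**What is new is the proof.** All three parts follow from Lemma 2, which contains the only reasoning about strategies. The graph, the model and the language stay fixed throughout that reasoning. We use no determinacy theorem, positional strategies, ordinal approximants or $\mu$-calculus. The only result assumed is the Knaster–Tarski theorem.

The translation from graphs becomes a single explicit recursion. For a graph with vertex set $V$ and $d$ priorities, it yields a term with $O(|V|(d+1))$ distinct subterms.

Several ideas are classical. Indexing by a bound on the intermediate vertices comes from McNaughton and Yamada [5], and the loop identity is a game analogue of Arden's rule [6]. Cutting a play at its visits to a dominant priority is the idea behind the fixpoint description of parity games [7, 8]. Section 6 is a variant of Thompson's construction [9] and of the construction in [1].

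## 2. Definitions and statement

### Game logic

Fix a set of proposition letters $p$ and a nonempty set of atomic games $g$. Formulas and game terms are

$$\varphi ::= p\mid\neg\varphi\mid\varphi\vee\varphi\mid\varphi\wedge\varphi\mid\langle\alpha\rangle\varphi,$$

$$\alpha ::= g\mid\alpha^d\mid\alpha\cup\alpha\mid\alpha\cap\alpha\mid\alpha;\alpha\mid\alpha^*\mid\alpha^\times\mid\varphi?\mid\varphi!.$$

We write $\lambda$ for a literal $p$ or $\neg p$, and $a$ for a term $g$ or $g^d$.

A *model* consists of a set $S$, sets $[\![p]\!]\subseteq S$, and upward closed families $\gamma(g)(s)\subseteq\mathcal P(S)$ for $s\in S$. A formula denotes a subset of $S$, with the usual Boolean clauses and $[\![\langle\alpha\rangle\varphi]\!]=\alpha([\![\varphi]\!])$. A game term denotes a monotone map on $\mathcal P(S)$, written with the same symbol:

$$\begin{aligned}
g(U)&=\{s: U\in\gamma(g)(s)\}, & \alpha^d(U)&=S\setminus\alpha(S\setminus U),\\
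(\alpha\cup\beta)(U)&=\alpha(U)\cup\beta(U), & (\alpha\cap\beta)(U)&=\alpha(U)\cap\beta(U),\\
\varphi!(U)&=[\![\varphi]\!]\cup U, & \varphi?(U)&=[\![\varphi]\!]\cap U,\\
\alpha^*(U)&=\operatorname{lfp}X.\ U\cup\alpha(X), & \alpha^\times(U)&=\operatorname{gfp}X.\ U\cap\alpha(X),\\
(\alpha;\beta)(U)&=\alpha(\beta(U)).
\end{aligned}$$

We use these operations on arbitrary monotone maps too.

In [1], $\alpha^*$ is defined as the least monotone solution of $F=\mathrm{id}\cup(\alpha;F)$. This is the same map: our $\alpha^*$ is a monotone solution, and every solution $F$ makes $F(U)$ a fixed point of $X\mapsto U\cup\alpha(X)$. The same argument applies to $\alpha^\times$.

A term is in *normal form* if $\neg$ and $^d$ are applied only to atoms. Every term can be put in normal form using the Boolean laws, the following identities, and their duals:

$$\neg\langle\alpha\rangle\varphi\equiv\langle\alpha^d\rangle\neg\varphi,\qquad \alpha^{dd}=\alpha,\qquad(\alpha;\beta)^d=\alpha^d;\beta^d,$$

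$$(\alpha\cup\beta)^d=\alpha^d\cap\beta^d,\qquad(\varphi?)^d=(\neg\varphi)!,\qquad(\alpha^*)^d=(\alpha^d)^\times.$$

These follow by taking complements, which exchanges least and greatest fixed points.

### Graphs

A pointed *syntax graph* $G$ is a finite directed graph with an initial vertex $v_I$. Each vertex is labelled by a literal (no successors), by some $\langle a\rangle$ (one successor), or by $\vee$ or $\wedge$ (two distinct successors). Some vertices $h$, called *heads*, have a priority $\Omega(h)\in\mathbb N$. One requires:

- **(priority)** Every simple cycle contains a head.

The *acceptance game* on a model is played by Eloise and Abelard. The move at a position $(v,s)$ depends on the label of $v$.

- At $\lambda$ the play ends. Eloise wins iff $s\in[\![\lambda]\!]$.
- At $\vee$ Eloise, and at $\wedge$ Abelard, picks a successor $w$. Play continues at $(w,s)$.
- At $\langle g\rangle$ with successor $w$, Eloise picks $N\in\gamma(g)(s)$ and Abelard picks $t\in N$. Play continues at $(w,t)$. At $\langle g^d\rangle$ the roles are exchanged. A player who cannot pick loses.

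Eloise wins an infinite play iff the greatest priority seen infinitely often is even, where non-heads count as $0$. We write $G\equiv\varphi$ if, in every model, she has a winning strategy from $(v_I,s)$ exactly when $s\in[\![\varphi]\!]$.

A *game logic graph* is a syntax graph in which $\Omega$ is injective and each head $h$ has two successors, named $l(h)$ and $r(h)$, such that:

- **(parity)** $h$ is labelled $\vee$ if $\Omega(h)$ is odd, and $\wedge$ if it is even.
- **(leave)** Every simple path $l(h)\dots h$ contains a head of priority greater than $\Omega(h)$.
- **(remain)** No simple path $h\,r(h)\dots$ ends in a head of priority greater than $\Omega(h)$.

In a game logic graph *with exit* $e$, some vertex is labelled by the letter $e$, none is labelled $\neg e$, and for each head $h$:

- **(exit)** No simple path $h\,r(h)\dots$ ends in a vertex labelled $e$.

**Theorem** (Hansen, Kupke, Marti, Venema). *There are effective translations with the following properties.*

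1. *For every game logic graph $G$ with exit $e$ there is a game term $\delta$ with $G\equiv\langle\delta\rangle e$. The term $\delta$ does not contain $e$, and contains only letters reachable from $v_I$. For every game logic graph $G$ there is a formula $\varphi$ with $G\equiv\varphi$.*
2. *For every game term $\alpha$ not containing $e$ there is a game logic graph $G$ with exit $e$ and $G\equiv\langle\alpha\rangle e$. For every formula $\varphi$ there is a game logic graph $G$ with $G\equiv\varphi$.*

In [1], $\equiv$ is defined through the evaluation game. Section 7 shows that the two definitions agree.

## 3. The graph conditions, restated

Let the *rank* $\operatorname{rk}v$ be $\Omega(v)$ for a head, $\infty$ for a vertex labelled by the exit (if one is specified), and $-1$ otherwise. Call the edges $h\to r(h)$ *remain edges*.

**Lemma 1.** *For injective $\Omega$, the conditions (priority), (leave), (remain) and, if there is an exit, (exit) are together equivalent to the following two.*

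- **(R)** *For each head $h$, every vertex reachable from $r(h)$ without visiting $h$ has smaller rank than $h$.*
- **(L)** *Every cycle uses a remain edge.*

*Proof.* Every path can be shortened to a simple one, and $h$ is the only vertex of rank $\Omega(h)$. So (R) just restates (remain) and (exit).

Assume (priority) and (leave). If some cycle has no remain edge, then some simple cycle has none. Its highest head $h$ is followed by $l(h)$, which contradicts (leave). So (L) holds.

Assume (R) and (L). Clearly (priority) holds. Close a given simple path $l(h)\dots h$ into a simple cycle with the edge $h\to l(h)$. This cycle uses the remain edge of some head $h'\ne h$. It leads from $r(h')$ to $h$ without visiting $h'$, so $\Omega(h)<\Omega(h')$ by (R). This is (leave). ∎

## 4. The loop identity

Fix a model and a graph satisfying (parity) and (R). In this section the graph may be infinite, provided it has finitely many priorities. Priorities may repeat, and the two successors of a vertex may coincide.

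For $n\in\mathbb N\cup\{\infty\}$ and $U\subseteq S$, let $\mathcal A_n(U)$ be the acceptance game with one overriding rule:

> At a position $(v,s)$ with $\operatorname{rk}v\ge n$, the play stops, and Eloise wins iff $s\in U$.

Define a monotone map $[v]_n$ by

$$[v]_n(U)=\{s:\text{Eloise has a winning strategy in }\mathcal A_n(U)\text{ from }(v,s)\}.$$

If there is an exit $e$, the acceptance game is $\mathcal A_\infty([\![e]\!])$. If there is none, it is $\mathcal A_\infty(U)$ for every $U$.

Strategies may depend on the history. Deleting a finite prefix of a play does not change its winner. Hence Eloise can switch to a winning strategy on reaching a winning position, and a winning strategy remains winning after any partial play that follows it.

**Lemma 2.** *If $\operatorname{rk}v\ge n$, then $[v]_n=\mathrm{id}$. If $\operatorname{rk}v<n$, then*

$$[v]_n=\begin{cases}
\text{the constant map }[\![\lambda]\!]&\text{for label }\lambda,\\
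a\,;[w]_n&\text{for label }\langle a\rangle\text{ and successor }w,\\
[u]_n\cup[w]_n&\text{for label }\vee\text{ and successors }u,w,\\
[u]_n\cap[w]_n&\text{for label }\wedge\text{ and successors }u,w.
\end{cases}\tag{1}$$

*Moreover, if $h$ is a head of priority $m<n$, then*

$$[h]_n=\begin{cases}
([r(h)]_m)^*\,;\,[l(h)]_n&\text{if $m$ is odd,}\\
([r(h)]_m)^\times\,;\,[l(h)]_n&\text{if $m$ is even.}
\end{cases}\tag{2}$$

*Proof.* The first claim is the stopping rule, and (1) describes one step of the game. For the modal case, note that by upward closure $s\in g(Y)$ iff some $N\in\gamma(g)(s)$ is contained in $Y$, and $s\in g^d(Y)$ iff every $N\in\gamma(g)(s)$ meets $Y$.

For (2), fix $U$, write $l=l(h)$ and $r=r(h)$, and put

$$H=[h]_n(U),\qquad B=[l]_n(U),\qquad f=[r]_m.$$

By (R), a play starting at $r$ sees only ranks below $m$ until it first visits $h$. Up to that moment $\mathcal A_n(U)$ and $\mathcal A_m(X)$ have the same rules, for any $X$. This gives two facts about $\mathcal A_n(U)$.

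**(i)** $s\in f(X)$ iff Eloise has a strategy from $(r,s)$ under which every play either first visits $h$ in a state of $X$, or never visits $h$ and is won by her.

**(ii)** If a play visits $h$ infinitely often and always continues from $h$ to $r$, then $m$ is the greatest priority it sees infinitely often.

Taking $X=H$ in (i) gives $f(H)=[r]_n(U)$. So by (1), $H$ is a solution of

$$X=B\cup f(X)\quad(m\text{ odd}),\qquad\qquad X=B\cap f(X)\quad(m\text{ even}).$$

Identity (2) says that $H$ is the least, respectively the greatest, solution. Let $X$ be any solution.

*If $m$ is even, then $X\subseteq H$.* At $(h,s)$ with $s\in X$, it is Abelard's move. If he picks $l$, Eloise switches to a winning strategy, since $s\in B$. If he picks $r$, she follows the strategy from (i), since $s\in f(X)$. Then she either wins or returns to $h$ in a state of $X$, where she starts again. If she returns infinitely often, she wins by (ii).

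*If $m$ is odd, then $H\subseteq X$.* Suppose a strategy $\sigma$ wins from $(h,s)$ with $s\notin X$. Since $s\notin B$, it picks $r$. Since $s\notin f(X)$ and $\sigma$ wins all its plays, (i) gives a play following $\sigma$ that first returns to $h$ in a state $s'\notin X$. The strategy is still winning there, so the argument can be repeated forever. This produces a play following $\sigma$ that Eloise loses by (ii), a contradiction. ∎

## 5. From graphs to terms

We prove part 1 of the theorem by reading Lemma 2 as a definition.

Fix an atomic game $g$ and let $I=(g^\times)^*$. Since $g^\times(U)\subseteq U$, the least fixed point of $X\mapsto U\cup g^\times(X)$ is $U$. So $I$ denotes the identity. (We avoid the test $(p\vee\neg p)?$ used in [1], since it can introduce an unreachable letter.) As in [1], the term $\lambda?;\lambda!$ denotes the constant map $[\![\lambda]\!]$.

Let $G$ be a game logic graph, with or without exit. For each vertex $v$, and each $n$ that is a priority of $G$ or $\infty$, define a term by the first clause that applies:

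$$\delta_n(v)=\begin{cases}
I&\operatorname{rk}v\ge n,\\
\delta_m(r(v))^*\,;\,\delta_n(l(v))&v\text{ is a head of odd priority }m,\\
\delta_m(r(v))^\times\,;\,\delta_n(l(v))&v\text{ is a head of even priority }m,\\
\lambda?\,;\lambda!&\text{label }\lambda,\\
a\,;\delta_n(w)&\text{label }\langle a\rangle,\text{ successor }w,\\
\delta_n(u)\cup\delta_n(w)&\text{label }\vee,\text{ successors }u,w,\\
\delta_n(u)\cap\delta_n(w)&\text{label }\wedge,\text{ successors }u,w.
\end{cases}$$

The recursion terminates. Each recursive call either lowers $n$, or keeps $n$ and follows a non-remain edge, and by (L) these edges form a finite acyclic graph. By Lemma 2 and induction along the recursion, $\delta_n(v)$ denotes $[v]_n$.

Put $\delta=\delta_\infty(v_I)$. If $G$ has exit $e$, the set of accepted states is $\delta([\![e]\!])$, so $G\equiv\langle\delta\rangle e$. Letters enter $\delta$ only through the fourth clause, at vertices reachable from $v_I$. The letter $e$ never enters, because vertices labelled $e$ fall under the first clause and none is labelled $\neg e$.

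If no exit is specified, the set of accepted states is $\delta(U)$ for every $U$. So $G\equiv\langle\delta\rangle p$ for any letter $p$. ∎

With $d$ priorities there are at most $|V|(d+1)$ terms $\delta_n(v)$, and each clause adds a bounded number of symbols. This gives the bound on distinct subterms stated in Section 1.

## 6. From terms to graphs

We prove part 2 of the theorem, assuming that terms are in normal form.

We define two recursive procedures: $\ulcorner\varphi\urcorner$ for a formula, and $\alpha\cdot k$ for a game term and an existing vertex $k$. The second means "play $\alpha$, then go to $k$". Each call creates a set of fresh vertices, its *block*, and returns one of them. Below, $\mathrm{new}$ first evaluates its arguments and then creates a vertex with the given label and successors.

$$\begin{aligned}
\ulcorner\lambda\urcorner&=\mathrm{new}(\lambda), & a\cdot k&=\mathrm{new}(\langle a\rangle,\,k),\\
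\ulcorner\varphi\vee\psi\urcorner&=\mathrm{new}(\vee,\,\ulcorner\varphi\urcorner,\,\ulcorner\psi\urcorner), & (\alpha\cup\beta)\cdot k&=\mathrm{new}(\vee,\,\alpha\cdot k,\,\beta\cdot k),\\
\ulcorner\langle\alpha\rangle\varphi\urcorner&=\alpha\cdot\ulcorner\varphi\urcorner, & (\alpha;\beta)\cdot k&=\alpha\cdot(\beta\cdot k),\\
&& \psi!\cdot k&=\mathrm{new}(\vee,\,\ulcorner\psi\urcorner,\,k).
\end{aligned}$$

The call $\alpha^*\cdot k$ first creates a vertex $h$ labelled $\vee$, and then sets

$$l(h)=k,\qquad r(h)=\alpha\cdot h.$$

Finally it gives $h$ an odd priority greater than all those assigned so far, and returns $h$. The clauses for $\wedge,\ \cap,\ ?,\ {}^\times$ are those for $\vee,\ \cup,\ !,\ {}^*$, with label $\wedge$ and an even priority.

For a formula $\varphi$, take $v_I=\ulcorner\varphi\urcorner$. For a game term $\alpha$ not containing $e$, take $v_I=\alpha\cdot k_e$, where $k_e=\mathrm{new}(e)$, and let $e$ be the exit.

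**The result is a game logic graph.** The two successors of a binary vertex are distinct, because each call returns a fresh vertex. Injectivity and (parity) hold by construction. Every non-remain edge leads to an older vertex, which gives (L).

By inspection of the clauses, no edge leaves the block of a call $\ulcorner\varphi\urcorner$, and every edge leaving the block of a call $\alpha\cdot k$ goes to $k$. So a path from $r(h)=\alpha\cdot h$ stays in that call's block until it visits $h$. This block has no exit vertex, and its priorities are below $\Omega(h)$. This gives (R), and Lemma 1 applies.

**It has the right meaning.** In the finished graph, for every call and every $n\in\mathbb N\cup\{\infty\}$ above the priorities in its block, we claim that

$$[\ulcorner\varphi\urcorner]_n=\text{the constant map }[\![\varphi]\!],\qquad\qquad[\alpha\cdot k]_n=\alpha\,;[k]_n.\tag{3}$$

We use induction on the term. For each clause that uses $\mathrm{new}$, (3) is equation (1) with the induction hypothesis substituted. For composition,

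$$[\alpha\cdot(\beta\cdot k)]_n=\alpha\,;[\beta\cdot k]_n=\alpha\,;\beta\,;[k]_n.$$

Likewise $[\alpha\cdot\ulcorner\varphi\urcorner]_n=\alpha\,;[\ulcorner\varphi\urcorner]_n$ is constant with value $\alpha([\![\varphi]\!])$.

For $h=\alpha^*\cdot k$ with priority $m<n$, the induction hypothesis at level $m$ gives $[r(h)]_m=\alpha\,;[h]_m=\alpha$. So (2) gives $[h]_n=\alpha^*;[k]_n$. The case $\alpha^\times$ uses the other line of (2). This proves (3).

Taking $n=\infty$, and using $[k_e]_\infty=\mathrm{id}$, we obtain $G\equiv\varphi$ and $G\equiv\langle\alpha\rangle e$ respectively. This completes the proof of the theorem. ∎

## 7. The evaluation game

The same induction proves the adequacy of the evaluation game [1, §3]. So the theorem also holds with $\equiv$ defined through that game.

Let $\varphi_0$ be in normal form. Give its subterms $\alpha^*$ odd priorities and its subterms $\alpha^\times$ even priorities, strictly increasing along the proper subterm order. Take as vertices all normal-form formulas whose iterations occur in $\varphi_0$. Assign labels and successors by the clauses of Section 6, reading

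$$\ulcorner\varphi\urcorner\ \text{ as }\ \varphi,\qquad\qquad\alpha\cdot\chi\ \text{ as }\ \langle\alpha\rangle\chi,$$

with two adjustments:

- The heads $\langle\alpha^*\rangle\chi$ and $\langle\alpha^\times\rangle\chi$ take the priority of their leading iteration.
- The vertex $\langle\alpha;\beta\rangle\chi$ is labelled $\vee$, and both of its successors are $\langle\alpha\rangle\langle\beta\rangle\chi$.

No exit is specified. The evaluation game of [1] is the acceptance game of this graph with some extra forced moves, such as the one from $\langle\psi?\rangle\chi$ to $\psi\wedge\chi$. These lead to positions of priority $0$ and do not affect who wins.

**Corollary.** *Eloise wins the evaluation game from a formula $\psi$ at a state $s$ iff $s\in[\![\psi]\!]$.*

*Proof.* Condition (parity) is clear. For (R), let $h$ be $\langle\alpha^*\rangle\chi$ or $\langle\alpha^\times\rangle\chi$. Consider the formulas

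$$\langle\beta_1\rangle\cdots\langle\beta_j\rangle\theta\qquad(j\ge0),$$

where each $\beta_i$ is a subterm of $\alpha$, and $\theta$ is $h$ or a subformula of $\alpha$. The vertex $r(h)=\langle\alpha\rangle h$ has this form. By the clauses, so does every successor of such a formula other than $h$. A head of this form other than $h$ begins with an iteration occurring in $\alpha$, and so has lower priority than $h$. Thus (R) holds and Lemma 2 applies.

By (1), $[\langle\alpha;\beta\rangle\chi]_n=[\langle\alpha\rangle\langle\beta\rangle\chi]_n$. The induction proving (3) therefore applies unchanged, for $n$ above the priorities of the iterations in the term. Taking $n=\infty$ proves the claim. ∎
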